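# The weight distribution of polar codes from 2d to (3−ε)d

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a decreasing monomial code of length $N$ and minimum distance $d$, such as a polar code, the number of codewords of each weight below $2d$ is known. We give an explicit formula for weight $2d$, valid at every rate. For each fixed $\varepsilon>0$ we also give an exact formula for all weights up to $(3-\varepsilon)d$, which can be evaluated in time $N^2(\log N)^{O_\varepsilon(1)}$. The latter rests on a structure theorem for Reed–Muller codewords that is uniform in the degree and the length.

## 1. Introduction

For $S\subseteq[m]=\{1,\dots,m\}$ put $x_S=\prod_{i\in S}x_i$. A family $I$ of subsets of $[m]$ is *decreasing* if it is closed under deleting an index and under replacing an index by a smaller unused one. The code $C(I)$ is the span of the functions $x_S$, $S\in I$, on $\mathbb F_2^m$. Polar and Reed–Muller codes have this form [1]. Throughout,
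$$N=2^m,\qquad r=\max_{S\in I}|S|,\qquad n=m-r,\qquad d=2^n.$$
We write $I_j$ for the members of $I$ of size $j$, and $A_w$ for the number of codewords of weight $w$. We assume $r\ge2$, the other cases being trivial. Boolean functions are identified with their supports, so $F+G$ is the symmetric difference of the sets $F$ and $G$.

### Previous results

Bardet, Drăgoi, Otmani and Tillich [1] determined $A_d$, and Drăgoi, Rowshan and Yuan [2] determined $A_{1.5d}$. All weights $w<2d$ were counted by Ye, Li, Zhang, Wang, Yan and Ma [4], in polynomial time. They were also counted through group actions in [3] and by Drăgoi and Rowshan [5], whose main theorem we extend.

At $2d$ and beyond, formulas are known for certain low- and high-rate codes [3] and for selected families of codewords [6]. The general algorithm of [8] is practical only for short codes. The August 2026 survey [7, §VIII] lists formulas for weight $2d$ and beyond, at all rates, as an open problem.

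For Reed–Muller codes of arbitrary order, the codewords are classified and counted below $2d$ by Kasami and Tokura [9], and below $2.5d$ by Kasami, Tokura and Azumi [10].

### New results

For an ordered partition $(S,S',K,T)$ of $[m]$, with empty blocks allowed, let
$$c(S,S',K,T)=|S|+|S'|+\#\{(i,j): j<i,\ j\text{ lies in a later block than }i\}.$$
Write $c(S,K)$ when $S'=\emptyset$, and $c(S)$ when also $K=\emptyset$. The block $T$ always consists of the remaining indices. For $S\in I_{r-2}$ put
$$b(S)=2^{\#\{P\in I:\,P\supseteq S\}}-2\sum_{X\subseteq[m]\setminus S}4^{|X|}\prod_{i\in X}(2^{p_i}-4^{X_i})\prod_{i\notin S\cup X}4^{X_i},$$
where $p_i=\#\{j>i: j\notin S,\ S\cup\{i,j\}\in I\}$ and $X_i=\#\{j\in X:j>i\}$. The numbers $\Theta_{S,K,g}(e,E)$ are the explicit sums of matrix products in (2) below.

**Theorem 1.** For every decreasing monomial code,
$$\begin{aligned}
A_{2d}={}&\sum_{S\in I_{r-2}}2^{c(S)}b(S)-(2^{r-1}-2)\sum_{S\in I_{r-1}}2^{c(S)}\\
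&+\frac12\sum_{|S|=r}2^{c(S)}\sum_{e\ge3}\Theta_{S,\emptyset,1}(e,\emptyset)\\
&+\sum_{\substack{|S|=r-2,\ |K|=4\\ S\cap K=\emptyset}}2^{c(S,K)}\sum_{g,e,E}\omega(e,|E|,|E\cap g|)\,\Theta_{S,K,g}(e,E).
\end{aligned}\tag{1}$$
Here $g$ runs over the 448 quadratic functions of weight 6 on $\mathbb F_2^K$, and $E$ over the affine subspaces of $\mathbb F_2^K$. The only nonzero values of $\omega$ are
$$\omega(3,4,2)=\tfrac1{24},\quad \omega(3,8,4)=\tfrac18,\quad \omega(4,1,1)=\tfrac1{56},\quad \omega(4,2,2)=\tfrac18 .$$

**Theorem 2.** Fix $0<\varepsilon\le1$. For every decreasing monomial code and every $0<w\le(3-\varepsilon)d$, the number $A_w$ is the sum of (5), (8) and (9). Given $I$, all these numbers can be computed deterministically in time $N^2(\log N)^{O_\varepsilon(1)}$.

A *$j$-flat* is an affine subspace of dimension $j$.

**Theorem 3.** For $0<\varepsilon\le1$ there is a computable $k$, independent of $m$ and $r$, such that every nonzero $f\in RM(r,m)$ of weight at most $(3-\varepsilon)d$ has one of the following forms.

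1. $f$ is supported on a flat, where it equals $g(z)+h(z)q$. Here $z$ is a list of at most $k$ affine functions, $\deg q\le2$, and $h(z)$ is zero or the indicator of an $(n+2)$-flat.
2. $f=F+G$, where $F$ is an $n$-flat, $G\in RM(r,m)$ and $0<|G|\le(2-\varepsilon/2)d$.

To my knowledge, Theorems 2 and 3 are new from $2.5d$ onward even for Reed–Muller codes of general order. Their constants are very large, so Theorem 2 is not a practical algorithm as it stands. Theorem 1 has no unspecified constants and does not depend on Theorem 3.

## 2. Preliminaries

Write $\langle f\rangle$ for the affine span of $f$, and $\vec A$ for the direction space of a flat $A$. Put $D_af(x)=f(x+a)+f(x)$ and $\operatorname{Per}f=\{a:D_af=0\}$. The *width* of $f\ne0$ is $\dim\langle f\rangle-\dim\operatorname{Per}f$. A function is *primitive* if it spans its domain and has no nonzero period.

The *rank* of a quadratic is the rank of its polar form. A quadratic $q$ of rank $2\tau$ is a function of at most $2\tau+1$ linear forms, and $|\mathbb E(-1)^q|\le2^{-\tau}$.

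Call $f$ an *$n$-cycle* if $\sum_{x\in f}p(x)=0$ whenever $\deg p<n$. By Reed–Muller duality, the $n$-cycles in an $(n+D)$-flat are the polynomials of degree at most $D$ on that flat. In particular, all codewords are $n$-cycles, and a nonzero $n$-cycle has at least $2^n$ points. A hyperplane section of an $n$-cycle is an $(n-1)$-cycle. The image of an $n$-cycle under an affine map, with multiplicities taken modulo 2, is an $n$-cycle.

**Kasami–Tokura theorem [9].** An $n$-cycle $G$ with $0<|G|<2^{n+1}$ has weight $(2-2^{1-\mu})2^n$ for an integer $\mu\ge1$, and one of the following holds.

- $\mu=1$ and $G$ is an $n$-flat.
- $\mu\ge2$, and $G$ spans an $(n+2)$-flat on which it is $y_1y_2+\dots+y_{2\mu-1}y_{2\mu}$ in suitable affine coordinates.
- $\mu\ge3$, and $G=B+B'$ for two $n$-flats meeting in dimension $n-\mu$.

In each case $\dim\langle G\rangle\le n+\mu$ and the width is at most $2\mu$.

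The group LTA of substitutions $x_i\mapsto x_i+\sum_{j<i}b_{ij}x_j+b_{i0}$ preserves $C(I)$ [1].

**Lemma 4 (standard position).** Consider triples $(A,H,W)$, where $A\supseteq H$ are flats and $W\subseteq\vec H$ is a subspace. They fall into classes indexed by the ordered partitions $(S,S',K,T)$ of $[m]$. Each class has $2^{c(S,S',K,T)}$ members, all LTA-equivalent to
$$A=\{x_S=1\},\qquad H=\{x_Sx_{S'}=1\},\qquad W=\mathbb F_2^T .$$

*Proof.* Call the largest index occurring in a linear form its pivot. Let $S$, $S\cup S'$ and $S\cup S'\cup K$ be the pivot sets of $\vec A^\perp\subseteq\vec H^\perp\subseteq W^\perp$.

For $i\notin T$, the first of these spaces having pivot $i$ contains a unique form $x_i+\sum b_{ij}x_j$ in which every $j$ is smaller than $i$ and lies in a later block. For $i\in S$, add the constant that makes this form equal to 1 on $A$. For $i\in S'$, do the same with $H$. These $c(S,S',K,T)$ coefficients are arbitrary and determine the triple. They also define the required element of LTA. ∎

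Taking $A=H=\langle f\rangle$ and $W=\operatorname{Per}f$, any LTA-invariant sum over nonzero functions $f$ becomes a sum over the functions $x_Sg(x_K)$, with $g$ primitive and with multiplicity $2^{c(S,K)}$.

## 3. Counting flats in a coset of the code

Fix $G=x_Sg(x_K)$ with $S\cap K=\emptyset$. It need not be a codeword. Let $A=\{x_S=1\}$, and let $\pi:A\to\mathbb F_2^K$ be the projection. The *position* of an $n$-flat $F$ is
$$(e,E)=\big(\dim\langle F\cup A\rangle-n,\ \pi(F\cap A)\big).$$
We count the flats $F$ in a given position with $F+G\in C(I)$. The method extends the row-by-row count of matrices of Ferrers shape by rank (see [16]).

Put $x_0=1$, and fix $P\subseteq[m]$ with $|P|=r$. A *slot* is a pair $(i,j)$ with $i\in P$, $j\notin P$ and $0\le j<i$. Let $P_{ij}$ be $P$ with $i$ replaced by $j$, or with $i$ deleted if $j=0$. The slot is *free* if $P_{ij}\in I$. Let $\varphi(P)$ be the number of free slots.

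Write $G[Q]$ for the coefficient of $x_Q$ in $G$, and put
$$y_i^0=x_i+\sum_{j:\ (i,j)\text{ a non-free slot}}G[P_{ij}]\,x_j .$$
Call $P$ *admissible* if $G+\prod_{i\in P}y_i^0\in C(I)$. In the space of affine functions on $A$, define
$$v_i=(y_i^0+1)|_A,\qquad U_i=\operatorname{span}\{x_j|_A:(i,j)\text{ free}\},$$
$$V_i=U_i+\operatorname{span}\{v_{i'}:i'\in P,\ i'<i\},\qquad Z=\operatorname{span}\{1,\ x_j:j\in K\}.$$

For $i\in P$, let $M_i$ be the following matrix, indexed by pairs $(e,Y)$ with $0\le e\le r$ and $Y$ a subspace of $Z$. In row $(e,Y)$, each coset $\zeta+Y\subseteq Z$ that meets $v_i+V_i$ contributes the entry $2^e/|V_i|$. This entry goes

- in column $(e,Y)$ if $\zeta\in Y$;
- in column $(e+1,Y+\mathbb F_2\zeta)$ otherwise.

The entry in column $(e+1,Y)$ makes the row sum equal to 1. All other entries are zero, and rows with $e=r$ are never used. Define
$$\Theta_{S,K,g}(e,E)=\sum_{P\text{ admissible}}2^{\varphi(P)}\sum_{Y}\Big(\prod_{i\in P}M_i\Big)_{(0,0),(e,Y)} .\tag{2}$$
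The product is taken in increasing order of $i$, and $Y$ runs over the subspaces of $Z$ whose common zero set in $\mathbb F_2^K$ is $E$.

**Lemma 5.** $\Theta_{S,K,g}(e,E)$ is the number of $n$-flats $F$ in position $(e,E)$ with $F+G\in C(I)$. For bounded $|K|$, it can be computed in time $Nm^{O(1)}$.

*Proof.* Every $n$-flat is uniquely of the form $F=\prod_{i\in P}y_i$, where $y_i=x_i+\sum b_{ij}x_j$ and the sum is over slots. The coefficient of $x_{P_{ij}}$ in $F$ is $b_{ij}$. So $F+G\in C(I)$ forces $b_{ij}=G[P_{ij}]$ at every non-free slot.

Changing $b_{ij}$ at a free slot adds $x_j\prod_{i'\ne i}y_{i'}$ to $F$. This is an LTA image of $x_{P_{ij}}$, hence a codeword. The flats with $F+G\in C(I)$ are therefore obtained by choosing an admissible $P$ and filling its free slots arbitrarily.

Fill them uniformly at random. The functions $\ell_i=(y_i+1)|_A$ are independent random variables, uniform on $v_i+U_i$. Let $L$ be their span. The affine functions vanishing on $F\cup A$ form a space of dimension $r-\dim L$, so $e=\dim L$. By linear elimination, $E$ is the zero set of $L\cap Z$.

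Since $I$ is decreasing, $U_i\subseteq U_{i'}$ for $i<i'$. Hence the span $L'$ of the rows preceding $\ell_i$ always satisfies $L'+U_i=V_i$. Conditionally on those rows, for $\zeta\in Z$,
$$\Pr[\ell_i\in\zeta+L']=\begin{cases}|L'\cap U_i|/|U_i|=|L'|/|V_i|,&\zeta\in v_i+V_i,\\0,&\text{otherwise.}\end{cases}$$
These events are disjoint for distinct cosets of $L'\cap Z$. If none occurs, the dimension grows while the intersection with $Z$ is unchanged. Thus $(\dim L',L'\cap Z)$ is a Markov chain with transition matrices $M_i$, which proves the count.

If $G\in C(I)$, the admissible sets are the members of $I_r$. Otherwise an admissible $P$ must be the unique monomial of $G$ outside $I$ with the largest sum of indices, so at most one candidate needs testing. This gives the time bound. ∎

## 4. Weight 2d

The list of Reed–Muller words of weight $2d$ lies within the range of [10], and is not claimed as new. We derive it in the form needed here, together with the multiplicities used in (1).

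Let $f$ be an $n$-cycle of weight $2d$, and write $\dim\langle f\rangle=n+e$. A *decomposition* of $f$ is an expression $f=F+G$ with $F$ an $n$-flat and $|G|=3d/2$. Equivalently, it is an $n$-flat $F$ with $|F\cap f|=3d/4$.

**Lemma 6.** If $e\ge3$, then $f$ is a union of two disjoint $n$-flats or has a decomposition.

*Proof.* Work inside $\langle f\rangle$. Choose a hyperplane $H_0$ minimizing the size of $f_0=f\cap H_0$. Since $f$ spans and has a nonzero nontrivial Fourier coefficient, $0<|f_0|<d$. So the Kasami–Tokura theorem applies to the $(n-1)$-cycle $f_0$.

*We first show that $f_0$ is a flat.* For a hyperplane $H'$ of $H_0$, summing over the three hyperplanes through $H'$ gives
$$2d+2|f\cap H'|\ge3|f_0|.\tag{3}$$
If $f_0$ is not a flat, then $|f_0|\ge3d/4$, so by (3) it meets every $H'$. Hence it spans $H_0$, which has dimension at least $n+2$. This forces $f_0=B+B'$ for two intersecting $(n-1)$-flats, with $|f_0|\ge7d/8$. Now (3) gives $|f\cap H'|\ge5d/16$ for every $H'$. But an $H'$ disjoint from $B$ contains at most half of $B'$, so at most $d/4$ points of $f$. This is a contradiction.

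Let $U$ be the direction space of $f_0$. Let $F_1$ be a coset of $U$ outside $H_0$ on which $f$ has density $\theta>0$. Then $F=f_0\cup F_1$ is an $n$-flat. The cycle $G=f+F$ avoids $H_0$ and has weight $(2-\theta)d$, so $\theta=2^{1-\mu}$. We are done if some such coset has $\theta\ge1/2$.

Suppose none does. Then $\mu\ge3$. Moreover, $G$ has density at least $3/4$ on $F_1$ and at most $1/4$ on every other coset of $U$.

If $\dim\langle G\rangle=n+2$, this span consists of $F_1$ and seven other cosets. Then $|G|\le(1+7/4)d/2<7d/4$, which is impossible.

So $G=B+B'$ for two $n$-flats spanning dimension at least $n+3$. If $F_1\subseteq B$, then $F+B$ is an $n$-flat, and $f$ is the disjoint union of $F+B$ and $B'$. The case $F_1\subseteq B'$ is symmetric.

Otherwise we may assume that $B$ contains exactly half of $F_1$, and $B'$ at least a quarter. The cosets of $U$ meeting $B'$ then fill a flat of dimension at most $n+2$. So some coset meets $B$ and misses $B'$. On that coset $G$ has density $1/2$, a contradiction. ∎

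Given a decomposition, let $A=\langle G\rangle$. There is an affine surjection $\pi:A\to\mathbb F_2^4$ with $G=\pi^{-1}(O)$, where $O$ is the support of $q=y_1y_2+y_3y_4$. Put $E=\pi(F\cap A)$, and call $(e,|E|,|E\cap O|)$ the *type* of the decomposition. Since $f$ contains more than half of $F$, we have $\langle f\rangle=\langle F\cup A\rangle$. Thus $(e,E)$ is the position of $F$ in the sense of Section 3.

**Lemma 7.** Let $e\ge3$. A decomposition has type $(3,2,1)$, in which case $f$ is a union of two disjoint $n$-flats, or one of the types
$$(3,4,2),\quad(3,8,4),\quad(4,1,1),\quad(4,2,2).$$
In these four cases $f$ is not such a union, all its decompositions have the same type, and there are respectively $24$, $8$, $56$ and $8$ of them.

*Proof.* We have $|F\cap G|=d/4$ and $\dim(F\cap A)=n+2-e$. So either $e=3$ and half of $E$ lies in $O$, or $e=4$ and $E\subseteq O$.

The only affine relation among the six points $o_1,\dots,o_6$ of $O$ is that their sum is zero. This leaves just the five stated types. It also shows that every permutation of $O$ extends to an affine map, and that each of the ten points outside $O$ is a sum of three $o_i$ in two complementary ways.

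It follows that the type determines $E$ up to a symmetry of $O$. For $(3,2,1)$ we may take $E=\{o_1,o_1+o_2+o_3\}$. For $(3,4,2)$ we may take $E=\langle o_1,o_2,o_1+o_3+o_4\rangle$. In the other cases $E$ is spanned by its points in $O$.

The flat $F\cap A$ is cut out in $A$ by the equations of $E$ and by further equations, which we use as coordinates $y_5,\dots$. Project $\langle f\rangle$ onto $A$ along directions in $\vec F$, and let $A$ be given by $u=1$, or by $u=u'=1$. Up to unused variables, we obtain the following forms on $\langle f\rangle$. In each, the second summand is $F$.

| Type | Form of $f$ |
|---|---|
| $(3,2,1)$ | $uq+y_1y_2y_3$ |
| $(3,4,2)$ | $f_1=uq+y_1y_3y_5$ |
| $(3,8,4)$ | $f_2=uq+y_1y_5y_6$ |
| $(4,1,1)$ | $f_3=uu'q+y_1y_2y_3(y_4+1)$ |
| $(4,2,2)$ | $f_4=uu'q+y_1y_2(y_3+1)y_5$ |

The first form equals $y_1y_2(u+y_3)+uy_3y_4$, a union of two disjoint flats.

We show below that each $f_i$ has no nonzero period in its displayed variables. The pairs $(e,\text{width})$ are then $(3,6),(3,7),(4,6),(4,7)$, so $f$ determines the type. Also, every decomposition of $f$ is then invariant under $\operatorname{Per}f$, so decompositions can be counted in the displayed variables.

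*The form $f_3$.* It consists of eight points spanning $\mathbb F_2^6$, whose only affine relation is their total sum. No four are coplanar, so it has no nonzero period and contains no plane. Its decompositions are the $\binom83=56$ planes through three of its points.

*The forms $f_1$ and $f_4$.* Each has 16 points. For $a\ne0$, let $p_a$ be the number of unordered pairs of points with difference $a$.

For $f_1$, use $|D_af_1|=32-4p_a$. If $a$ has a nonzero component in $(u,y_1,y_3)$, then $D_af_1$ has rank at least 4. Indeed, its polar form vanishes on the $(y_2,y_4,y_5)$-space and pairs that space with the $(u,y_1,y_3)$-space with rank 2. So $|D_af_1|\ge24$ and $p_a\le2$. The remaining seven derivatives are the nonempty sums of $uy_1$, $uy_3$ and $y_1y_3$. Six give $p_a=4$, and one gives $p_a=0$.

For $f_4$, let $\Lambda=\{o_1,o_2\}\times\{1\}$. The support consists of $(O\times\mathbb F_2)\setminus\Lambda$ in $A$, and a copy of $\Lambda$ in each of the three flats parallel to $A$. The differences of pairs in $O$ are distinct. So, within $\vec A$, we have $p_a=4$ for $a=(0,1)$ and $a=(o_1+o_2,0)$, and $p_a\le2$ otherwise. A vector $a\notin\vec A$ matches the four parallel flats in two couples, each contributing at most two pairs. If the couple avoiding $A$ contributes, then $a$ maps copies of $\Lambda$ to copies of $\Lambda$, and the other couple contributes nothing. So again $p_a\le2$.

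A 3-flat containing at least seven points would give seven directions with $p_a\ge3$, so neither form has one. The 3-flats containing exactly six points therefore correspond bijectively to triples of pairs with a common difference. Their numbers are $6\binom43=24$ for $f_1$ and $2\binom43=8$ for $f_4$. No $p_a$ equals 8, so there is no nonzero period.

*The form $f_2$.* The seven partial derivatives of $f_2$ have disjoint nonempty sets of quadratic monomials, so there is no nonzero period. The width is 7, whereas two disjoint flats with $e=3$ have width at most 5.

In a decomposition, exactly 8 of the 32 points lie outside the hyperplane $A$. So the linear form $\ell$ defining $A$ has character sum $\pm16$ over $f_2$. The parts of $f_2$ with $(u,y_1)=(1,0),(0,1),(1,1)$ are
$$\{y_3y_4=1\},\qquad\{y_5y_6=1\},\qquad\{y_2+y_3y_4+y_5y_6=1\}.$$
If $\ell$ involves $y_2$, the sum is $\pm4$. If it involves one of $y_3,\dots,y_6$ but not $y_2$, the sum has absolute value at most 8. For $\ell=u+y_1$ it is zero. Hence $A$ is $\{u=1\}$ or $\{y_1=1\}$, and these two cases are symmetric.

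For $A=\{u=1\}$, the flat $F$ is the union of $\{u=0,\ y_1=y_5=y_6=1\}$ and a parallel flat in $A$ on which $f_2$ is balanced. There are four such flats, namely those with $y_1=1$. This gives 8 decompositions in all. ∎

**Proof of Theorem 1.** The words with $e\le2$ are the balanced polynomials of degree at most 2 on $(n+2)$-flats. We claim that the number of such codewords on $\{x_S=1\}$ is $b(S)$ for $S\in I_{r-2}$. For $S\notin I$ there are none.

Build the polar form one row at a time, in decreasing order of $i$. Row $i$ has $p_i$ free entries. Since $I$ is decreasing, they cover every variable occurring in the form built so far. If that form has rank $2\tau$, then the $4^\tau$ choices in its row space preserve the rank, and the other $2^{p_i}-4^\tau$ choices raise it by 2. Let $X$ be the set of steps that raise the rank. A polar form of rank $2\tau$ belongs to exactly $2\cdot4^\tau$ unbalanced polynomials. These involve only variables occurring in the form, so all of them give codewords. This proves the claim.

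Now sum over $(n+2)$-flats using Lemma 4. A word with $e=2$ is counted once. A word with $e=1$ is an $(n+1)$-flat and is counted $2^{r-1}-1$ times. There are $\sum_{S\in I_{r-1}}2^{c(S)}$ such codewords. This gives the first line of (1).

A union of two disjoint $n$-flats with $e\ge3$ contains no third $n$-flat. Indeed, the two flats would cut a third into parallel halves, which forces $e\le2$. Each such codeword therefore arises from exactly two ordered pairs of flats, and Lemmas 4 and 5 give the second line.

By Lemmas 6 and 7, each remaining codeword is counted exactly once if we sum over decompositions with weight $\omega$, and no other word is counted. Conversely, every pair $(F,G)$ with $\omega\ne0$ has $|F\cap G|=d/4$, so $|F+G|=2d$. Putting $G$ in standard position and applying Lemma 5 gives the third line. ∎

**Check.** For Reed–Muller codes, the three lines of (1) can be evaluated by counting flats directly. The totals agree with the known weight distributions, and together they test all four values of $\omega$.

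| Code | Line 1 | Line 2 | Line 3 | $A_{2d}$ |
|---|---|---|---|---|
| $RM(3,6)$ | 4596060 | 17498880 | 209986560 | 232081500 |
| $RM(4,6)$ | 2198520 | 34997760 | 31997952 | 69194232 |
| $RM(3,7)$ | 464324700 | 740785920 | 311130086400 | 312335197020 |
| $RM(4,7)$ | 389007096 | 10250058240 | 341862119424 | 352501184760 |

## 5. The structure theorem

All bounds in this section are computable and independent of $m$ and $n$.

### 5.1 Reduction to bounded degree

Let $\mathcal E(R)$ be the number of quadruples in $R^4$ with sum zero. We use the Balog–Szemerédi–Gowers theorem combined with the Freiman–Ruzsa theorem (see [11]), in the following form.

> For $C,\eta>0$ there is $\theta>0$ such that every $R\subseteq\mathbb F_2^m$ with $|R|\le Cd$ and $\mathcal E(R)\ge\eta d^3$ has at least $\theta d$ points in some $n$-flat.

The usual statement gives a flat of size comparable to $|R|$. Since $|R|\ge\eta^{1/3}d$, that flat can be subdivided or enlarged to have dimension $n$.

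The next proof derives additive structure from unavoidable short linear relations, as in Green and Sanders [12].

**Lemma 8.** For $C\ge1$ there is $L=L(C)$ such that every $n$-cycle $f$ with $|f|\le Cd$ is covered by at most $L$ flats of dimension $n$.

*Proof.* This is trivial for $n<2$. Otherwise fix $x\in f$. Let $\pi:\mathbb F_2^m\to\mathbb F_2^{n-2}$ be a uniformly random linear map, and put
$$Y=\{y+x:\ y\in f,\ y\ne x,\ \pi(y)=\pi(x)\}.$$
Then $\mathbb E|Y|\le4C$, so $|Y|\le8C$ with probability at least $1/2$.

The intersection of $f$ with a fibre of $\pi$ is a 2-cycle, so it has even size and sum zero. Thus $Y$ has odd size and sum zero. Partition $Y$ into minimal zero-sum sets. One of them has odd size $j\ge3$ and rank $j-1$, and it gives a relation $y_1+\dots+y_j=x$ with all $y_i\in f$.

A fixed set of rank $j-1$ lies in $\ker\pi$ with probability $(4/d)^{j-1}$. By the union bound, for some $3\le j\le8C$ the point $x$ has at least $c_0d^{j-1}$ representations as a sum of $j$ points of $f$, where $c_0=4^{-8C}/(16C)$.

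Choose $\eta$ with $8C\cdot C^{8C}\eta^{1/4}\le c_0/2$. Using the quoted theorem, remove $n$-flats $A_1,\dots,A_s$ from $f$, with $s\le C/\theta$, until the remainder $R$ satisfies $\mathcal E(R)<\eta d^3$. By Cauchy–Schwarz, the number of representations using a point of $R$ is at most
$$j|f|^{j-3}\|1_R*1_f\|_2\|1_f\|_2\le j|f|^{j-5/2}\mathcal E(R)^{1/4}\mathcal E(f)^{1/4}\le\tfrac12c_0d^{j-1}.$$

So some product $A_{i_1}\times\dots\times A_{i_j}$ contains at least $c_0d^{j-1}/(2s^j)$ representations of $x$. The sumset $\Sigma$ of these flats is a flat, and each of its points has exactly $d^j/|\Sigma|$ representations in that product. Hence $x\in\Sigma$ and $|\Sigma|\le2s^jd/c_0$.

The flats $A_i$ do not depend on $x$, so only boundedly many such $\Sigma$ occur. Subdivide them into $n$-flats. ∎

**Lemma 9.** For $C\ge1$ and $0<\delta<1$ there is $D_0$ such that every $n$-cycle $f$ with $|f|\le Cd$ is a sum of $n$-cycles $f_i$, each contained in a flat of dimension at most $n+D_0$, with $\sum|f_i|\le|f|+\delta d$.

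*Proof.* Choose an integer $b$ with $L^32^{-b}\le\delta$. Start with the cover from Lemma 8 and with $D=0$. We maintain a cover by flats $A_i$ of dimensions between $n$ and $n+D$.

Whenever two of them satisfy $\dim(\vec A_i\cap\vec A_j)>n-L(D+b)$, replace them by their affine span, and replace $D$ by $2D+L(D+b)$. This stops after fewer than $L$ steps, so $D$ stays bounded.

Fix $i$. Every other $\vec A_j$ now has dimension at least $L(D+b)$ modulo $\vec A_i$. We can therefore choose greedily $D+b$ vectors from each $\vec A_j$, $j\ne i$, all jointly independent modulo $\vec A_i$. Let $p_i$ be an affine projection onto $A_i$ whose linear part kills these vectors. Then $\dim p_i(A_j)\le n-b$ for $j\ne i$.

Let $f_i$ be the image of $f$ under $p_i$, taken modulo 2. It is an $n$-cycle in $A_i$. The set $X=\bigcup_{i\ne j}p_i(A_j)$ has at most $L^22^{-b}d$ points and contains every $A_i\cap A_j$ with $i\ne j$.

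Outside $X$, the sets $f_i$ agree with $f\cap A_i$ and partition $f$. So $f+\sum f_i$ is an $n$-cycle with fewer than $d$ points, and hence is zero. Finally, $\sum|f_i|\le|f|+L|X|\le|f|+\delta d$. ∎

### 5.2 Bounded degree

Step 1 below is the derivative approximation of Kaufman, Lovett and Porat [13], which builds on an idea of Bogdanov and Viola. Regularizing, and then turning an approximation into an identity, follows the strategy of [14, 15].

**Lemma 10.** Let $0<\varepsilon\le1$, and let $f$ have degree at most $D$ on $A=\mathbb F_2^{n+D}$, with $|f|\le(3-\varepsilon)d$. Then $f$ has form 1 of Theorem 3, with $k$ bounded in terms of $D$ and $\varepsilon$.

*Proof.* Distances between functions are normalized Hamming distances.

*Step 1: approximation.* We show by induction on $D$ that, for every $\eta>0$, a polynomial of degree at most $D$ and density at most $3\cdot2^{-D}$ is within $\eta$ of a function of $O_{D,\eta}(1)$ polynomials of degree at most 2.

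This is trivial for $D\le2$. For $D\ge3$ and every $x$,
$$\Pr_a[D_af(x)=f(x)]=\Pr_a[f(x+a)=0]\ge5/8.$$
So $f$ is within $\eta/2$ of the majority of some $t=O(\log(2/\eta))$ derivatives. Each has degree at most $D-1$ and density at most $3\cdot2^{1-D}$. Approximate each to within $\eta/(2t)$.

From now on, take $\eta=2^{-D-4}$.

*Step 2: regularization.* Given $k$ independent linear forms $z$ and $s$ quadratics $q_i$, put $M=k+3s$ and $M'=(k+s)M+s\binom M2$. Choose $R=R(k,s)$ with
$$2^{-R/2}\le\min\{2^{-M'-1},\ \varepsilon2^{-k-s-2}\}.$$
Start with $k=0$ and the quadratics from Step 1. If a nontrivial combination of the $q_i$ has rank below $R$, it is a function of at most $R$ linear forms. Add these to the span of $z$, and discard one $q_i$ occurring in the combination.

This process terminates with $k$ and $s$ bounded and with every nontrivial combination of rank at least $R(k,s)$. Put $\Phi=(z,q_1,\dots,q_s):A\to X=\mathbb F_2^{k+s}$. Then $f$ is within $\eta$ of $\Gamma\circ\Phi$ for some $\Gamma$. By Fourier inversion,
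$$\text{every fibre of }\Phi\text{ has size between }(1-\varepsilon/4)|A|/|X|\text{ and }(1+\varepsilon/4)|A|/|X|.\tag{4}$$

*Step 3: a model for $\Phi$.* On $Y=\mathbb F_2^M$ define
$$\Psi(z,u,v,w)=(z,\ u_1v_1+w_1,\dots,u_sv_s+w_s).$$
Its fibres all have the same size. Fix $y\in Y$ and $x\in A$ with $\Phi(x)=\Psi(y)$. Let $\phi(y+t)=x+\sum t_ia_i$, with $a_1,\dots,a_M$ independent and uniform in $A$.

The identity $\Phi\circ\phi=\Psi$ prescribes the values of the $M'$ bits
$$z_l(a_i),\qquad q_l(x+a_i)+q_l(x),\qquad \beta_l(a_i,a_j)\quad(i<j),$$
where $\beta_l$ is the polar form of $q_l$. A nontrivial sum of these bits is either a nonzero linear form in $(a_1,\dots,a_M)$, or a quadratic whose polar matrix has a block of rank at least $R$. Its bias is thus at most $2^{-R/2}$. By Fourier inversion, the identity holds with probability between $\frac122^{-M'}$ and $\frac322^{-M'}$.

Now choose $\phi$ uniformly among all affine maps with $\Phi\circ\phi=\Psi$. For fixed $y$, any two points of the fibre over $\Psi(y)$ occur as $\phi(y)$ with probabilities within a factor 3 of each other. If $y$ is also uniform, (4) gives $\Pr[\phi(y)=x]\le4/|A|$ for every $x$. So for some $\phi$, the polynomial $f\circ\phi$ is within $4\eta$ of $\Gamma\circ\Psi$.

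*Step 4: exactness.* The affine maps
$$(u_i,w_i)\mapsto(u_i+1,w_i+v_i),\qquad (v_i,w_i)\mapsto(v_i+1,w_i+u_i)$$
preserve $\Psi$ and generate a group that is transitive on each fibre. Each changes $f\circ\phi$ on a fraction at most $8\eta<2^{-D}$ of the points. Since $\deg(f\circ\phi)\le D$, each fixes $f\circ\phi$. Hence $f\circ\phi=\Gamma'\circ\Psi$, with $\Gamma'$ within $4\eta$ of $\Gamma$.

Setting $w=0$ shows that every monomial $z_Pt_Q$ of $\Gamma'(z,t)$ satisfies $|P|+2|Q|\le D$. So $\Gamma'\circ\Phi$ has degree at most $D$. By (4) it is within $6\eta<2^{-D}$ of $f$, and therefore equals $f$.

*Step 5: only one quadratic.* Suppose $\Gamma'$ has a monomial with $|Q|\ge2$. Choose one that is maximal under divisibility. It has at most $D-2$ variables and survives every assignment of the other variables. So $\Gamma'$ has density at least $4\cdot2^{-D}$, and (4) gives $|f|\ge(4-\varepsilon)d$, a contradiction.

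Thus $f=g(z)+\sum h_i(z)q_i$ with $\deg h_i\le D-2$. Each $h_i(z)$ is an $(n+2)$-cycle. Let $U$ be the union of their supports. By (4), $|f|\ge(1-\varepsilon/4)|U|/2$, so $|U|<\frac32\cdot2^{n+2}$.

By the Kasami–Tokura theorem, each nonzero $h_i(z)$ is an $(n+2)$-flat. Two distinct such flats cover at least $\frac32\cdot2^{n+2}$ points. So all nonzero $h_i(z)$ coincide, and $f=g(z)+h(z)q$. ∎

**Proof of Theorem 3.** Apply Lemma 9 with $C=3$ and $\delta=\varepsilon/2$, and discard the zero summands. The total weight is at most $(3-\varepsilon/2)d$, so at most two summands remain.

If there is one, apply Lemma 10 on its span. If there are two, the lighter has weight below $3d/2$ and is therefore an $n$-flat. The other then has weight at most $(2-\varepsilon/2)d$. ∎

**The constant 3 is sharp.** Take $f=x_1q_1+x_2q_2$, where $q_1$ and $q_2$ are copies of $y_1y_2+\dots+y_{2t-1}y_{2t}$ in disjoint new variables. This cubic has weight below $3d$. For a cubic of form 1 or 2, there is a subspace $W$ of codimension bounded in terms of $k$ such that the functions $D_aD_bf$, with $a,b\in W$, span at most one dimension. For large $t$, our $f$ has both $x_1$ and $x_2$ among these derivatives, whichever such $W$ is chosen.

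## 6. Proof of Theorem 2

Put $\mu_0=\lfloor\log_2(4/\varepsilon)\rfloor$, and take $k$ from Theorem 3, increased so that $k\ge4\mu_0+4$. Call an $n$-cycle $G$ *light* if $0<|G|\le(2-\varepsilon/2)d$. A light cycle spans at most $n+\mu_0$ dimensions and has width at most $2\mu_0$.

We divide the codewords of weight $0<w\le(3-\varepsilon)d$ into three disjoint classes and count each exactly.

### 6.1 Split words

Call $f$ *split* if $\dim\langle f\rangle>n+k+2$. A word of form 1 in Theorem 3 is not split. Indeed, the fibres of $z$ have dimension at most $n+2$, because one of them lies in $h(z)$ or, if $h(z)=0$, in $f$. So every split word has form 2.

**Lemma 11.** Let $F$ be an $n$-flat and $G$ a light cycle. Then $F+G$ is split if and only if $\dim\langle F\cup G\rangle>n+k+2$. In that case $F+G$ determines the unordered pair $\{F,G\}$.

*Proof.* The condition is clearly necessary. If it holds, $\langle G\rangle$ contains less than half of $F$. So $\langle F+G\rangle$ contains $F$, and hence also $G$.

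Suppose that $F+G=F'+G'$ is split. Form a graph on these four cycles, joining two when their spans share at least $d/4$ points. A connected component spans at most $n+\mu_0+3(\mu_0+2)\le n+k+2$ dimensions. So no component contains both $F$ and $G$, or both $F'$ and $G'$.

The sum of the cycles in one component equals the sum of the remaining cycles. It is therefore supported on at most four intersections, each with fewer than $d/4$ points. Being an $n$-cycle, it is zero. Hence each component consists of one of $F,G$ and an equal one of $F',G'$. ∎

By Lemmas 4, 5 and 11, the number of split codewords of weight $w$ is
$$\sum_{\substack{(S,K,T)\\|K|\le2\mu_0}}2^{c(S,K)}\sum_g\iota(g)\sum_{e>k+2}\sum_E\Theta_{S,K,g}(e,E).\tag{5}$$
Here $g$ runs over the primitive functions for which $x_Sg$ is light. The factor $\iota(g)$ is $1/2$ if $x_Sg$ is an $n$-flat, and 1 otherwise. The last sum is over the $E$ satisfying
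$$w=d+2^{|T|}|g|-2^{|K|+|T|-e+1}\,\frac{|E\cap g|}{|E|},$$
where the last term is zero if $E=\emptyset$.

### 6.2 Quadric words

For an $(n+2)$-flat $H$, put
$$A(f,H)=\langle f\cup H\rangle,\qquad W(f,H)=\{a\in\vec H: D_af=1_H\ell\text{ for some affine }\ell\}.$$
The identity $D_{a+b}f(x)=D_af(x+b)+D_bf(x)$ shows that $W(f,H)$ is a subspace. Put $\kappa(f,H)=\dim A(f,H)-\dim W(f,H)$.

For $a,b\in W(f,H)$ we have $D_aD_bf=\beta(a,b)1_H$, where $\beta$ is an alternating bilinear form. Let $2\tau(f,H)$ be its rank. Call $f$ a *quadric word* if some $H$ satisfies $\kappa(f,H)\le k<\tau(f,H)$. Such a word is not split.

**Lemma 12.** For a quadric word, this flat $H$ is unique. It lies in $\langle f\rangle$ and is invariant under $\operatorname{Per}f$.

*Proof.* On each coset of $W=W(f,H)$ in $H$, the function $f$ is a quadratic of rank at least 4. Its support spans that coset, since a quadratic supported in a hyperplane has rank at most 2. So $H\subseteq\langle f\rangle$.

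Let $H'$ be another such flat, and put $W'=W(f,H')$. Then $W$ lies in the direction space of $A(f,H')$, so $W\cap W'$ has codimension at most $k$ in $W$. Since $\beta$ has rank greater than $2k$, there are $a,b\in W\cap W'$ with $\beta(a,b)=1$. Then $1_H=D_aD_bf=1_{H'}$.

Translating $H$ by a period of $f$ gives another such flat, so the invariance follows from uniqueness. ∎

Put $(A,H,W)$ in standard position, so that $|S|+|S'|=r-2$. The conditions $A(f,H)\subseteq A$ and $W(f,H)\supseteq W$ say that $x_S$ divides $f$, and that each derivative $\partial f/\partial x_t$, $t\in T$, is $x_Sx_{S'}$ times an affine function. Equivalently, $f$ has a unique expression
$$f=x_S\big(g(x_{S'},x_K)+x_{S'}\,q(x_K,x_T)\big),\tag{6}$$
where $\deg q\le2$ and every monomial of $q$ meets $T$.

Adding $1_H$ times a quadratic to $f$ changes neither $A(f,H)$ nor $W(f,H)$. Put $H_0=\{x_{S'}=1\}\subseteq\mathbb F_2^{S'\cup K}$. The two inclusions above are therefore equalities exactly when
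$$\langle g\cup H_0\rangle=\mathbb F_2^{S'\cup K}\quad\text{and}\quad W(g,H_0)=0.$$
Call $g$ *reduced* in this case.

The word (6) is a codeword exactly when $x_Sg\in C(I)$ and all monomials of $q$ lie in
$$J=\{Q\subseteq K\cup T: S\cup S'\cup Q\in I\}.$$
This is a decreasing family on $K\cup T$ whose members have size at most 2.

The rank of $q(0,\cdot)$ is $2\tau(f,H)$. Put $\gamma(\zeta)=\mathbb E_{x_T}(-1)^{q(\zeta,x_T)}$. Then
$$|f|=2^{|T|}\Big(|g\setminus H_0|+\sum_{\zeta\in\mathbb F_2^K}\frac{1-(-1)^{g(\mathbf 1,\zeta)}\gamma(\zeta)}2\Big).\tag{7}$$
It remains to find the distribution of $(\tau,\gamma)$.

For $T'\subseteq T$, choose $q$ uniformly from the span of the monomials of $J$ that lie in $K\cup T'$ and meet $T'$. Let $\mathcal L(T')$ be the resulting law of $(\tau,\gamma)$. Thus $\mathcal L(\emptyset)$ is concentrated at $(0,1)$.

For $t\in T$, let $\alpha_t$ be uniform in the span of those $x_j$, $j\in K\cup\{0\}$, for which the monomial $x_jx_t$ belongs to $J$.

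**Lemma 13.** Let $t=\max T'$, and let $s_1>\dots>s_p$ be the indices $s\in T'\setminus\{t\}$ with $\{s,t\}\in J$. Then $\mathcal L(T')$ is the following mixture, with all random choices independent.

- With probability $2^{-p}$, take $(\tau,\ 1_{\alpha_t=0}\,\gamma)$, where $(\tau,\gamma)\sim\mathcal L(T'\setminus\{t\})$.
- With probability $2^{-i}$, for $1\le i\le p$, take $(\tau+1,\ \tfrac12(-1)^{\alpha_t\alpha_{s_i}}\gamma)$, where $(\tau,\gamma)\sim\mathcal L(T'\setminus\{t,s_i\})$.

*Proof.* Write $q=x_t\ell+q'$, where $\ell$ is $\alpha_t$ plus a uniform combination of the $x_{s_i}$. Averaging over $x_t$ imposes the condition $\ell=0$. If $\ell=\alpha_t$, we obtain the first case.

Otherwise let $s$ be the largest index of $T'$ occurring in $\ell$. The event $s=s_i$ has probability $2^{-i}$. Write $q'=x_s\ell'+q''$. Imposing $\ell=0$ eliminates $x_s$, contributes a factor $1/2$, and lowers the rank by 2. The remaining polynomial is $(\ell+x_s)\ell'+q''$.

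The part of $(\ell+x_s)\ell'$ involving no variable of $T'$ is $\alpha_t\alpha_s$. Every other monomial arises from a monomial of $x_s\ell'$ by lowering $s$, or from a monomial of $x_t\alpha_t$ by lowering $t$. It therefore lies in $J$ and meets $T'\setminus\{s,t\}$. Adding such monomials to the independent uniform polynomial $q''$ leaves it uniform and independent of $\ell$ and $\ell'$. ∎

By Lemmas 4 and 12, the number of quadric codewords of weight $w$ is
$$\sum_{\substack{(S,S',K,T)\\|S|+|S'|=r-2\\|S'|+|K|\le k}}2^{c(S,S',K,T)+\#\{Q\in J:\,Q\cap T\ne\emptyset\}}\sum_{\substack{g\text{ reduced}\\x_Sg\in C(I)}}\ \Pr_{\mathcal L(T)}\big[\tau>k\text{ and (7) equals }w\big].\tag{8}$$

### 6.3 The remaining words

Let $f$ be neither split nor a quadric word. We claim that its width is at most $4k+1$. Theorem 3 leaves three cases.

- *Form 1 with $h(z)=0$.* The width is at most $k$.
- *Form 1 with $h(z)=1_H$.* The directions of the fibres of $z$ lie in $W(f,H)$. So $\kappa(f,H)\le k$, and hence $\tau(f,H)\le k$. In (6), write $q=q(0,x_T)+\sum_{i\in K}x_i\lambda_i(x_T)$. This shows that, on $A(f,H)$, the word $f$ depends on at most $k+k+(2k+1)$ linear forms.
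- *Form 2.* By Lemma 11, $\dim\langle F\cup G\rangle\le n+k+2$. The periods of $f$ include $\vec F\cap\operatorname{Per}G$, which has codimension at most $2k+4+2\mu_0\le4k+1$ in the direction space of that span.

The number of remaining codewords of weight $w$ is therefore
$$\sum_{\substack{(S,K,T)\\|K|\le4k+1}}2^{c(S,K)}\,\#\left\{g\text{ primitive on }\mathbb F_2^K:\ \begin{array}{l}x_Sg\in C(I),\quad 2^{|T|}|g|=w,\\ x_Sg\text{ is neither split nor quadric}\end{array}\right\}.\tag{9}$$
The word $x_Sg$ is split exactly when $|K|+|T|>n+k+2$. By Lemma 12, to decide whether it is a quadric word it suffices to test $g$ against the flats of dimension $n+2-|T|$ in $\mathbb F_2^K$. This is a computation of bounded size.

The three classes partition the codewords of weight $w$, so $A_w$ is the sum of (5), (8) and (9).

### 6.4 Running time

Each of (5), (8) and (9) runs over $Nm^{O_\varepsilon(1)}$ partitions, with $O_\varepsilon(1)$ functions $g$ for each partition.

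In (5), Lemma 5 computes all the values of $\Theta$ for a given $g$ in time $Nm^{O(1)}$. In (8), the recursion of Lemma 13 visits at most $N$ subsets $T'$. Each law has $O_\varepsilon(m)$ atoms, because $2^\tau\gamma$ takes values in $\{0,\pm1\}$. All numbers have $m^{O_\varepsilon(1)}$ bits.

Each term contributes to a single weight, so all weights are accumulated in one pass. The total time is $N^2m^{O_\varepsilon(1)}$. ∎
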